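\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfprop}[thm]{Definition-Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\unit}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Props}{\mathrm{Prop}}
\newcommand{\Prpd}{\mathrm{Prpd}}
\newcommand{\Bi}{\mathrm{Bi}}
\DeclareMathOperator{\Env}{Env}
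\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Comon}{Comon}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator{\diag}{diag}

\title[Direct sums and properads]{Direct sums, properads, and unique factorization categories, with applications to operad--like theories in additive categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebraic structure is governed by a properad if its axioms can be drawn as connected graphs. We show that this is the same as having a natural, associative and commutative direct sum of algebras. More precisely, props carry a symmetric monoidal product $\boxplus$ which corepresents direct sums, and properads without scalars are equivalent to the cocommutative comonoids for $\boxplus$ with trivial scalars. This holds over any commutative ring and, as an equivalence of $\infty$--categories, for chain complexes and for spectra. Rationally, scalars can be included. The same theorem holds for wheeled properads, dioperads, cyclic operads and modular operads.

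In the Cartesian case, we prove that a symmetric monoidal category is a hereditary unique factorization category if and only if its algebras have an addition over which the tensor product distributes.

Two examples show that the hypotheses are needed. The prop of Hecke symmetries has an associative sum and unique factorization, but comes from no properad. There is also a non--formal dg properad whose prop is formal.
\end{abstract}

\maketitle

\section*{Introduction}

A properad generates a prop whose operations are the horizontal products of connected ones \cite{Va}. Kaufmann and Monaco \cite{KM} isolated this pattern in their notion of a prehereditary Unique Factorization Category (UFC). In such a category every morphism is a product of irreducible ones in essentially one way, and connected composites of irreducibles remain irreducible. They arrived at it by asking which plus constructions are Feynman categories (FCs). For FCs themselves they give a criterion in terms of algebras, namely that free algebras are strong monoidal. A UFC need not have free algebras. This raises the question of which property of its algebras makes a category a UFC, or makes a prop come from a properad.

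For sets and for spaces, the props that come from properads are known. Beardsley and Hackney \cite{BH} identify them with Steinebrunner's labelled cospan categories. Barkan and Steinebrunner \cite{BS} identify them with the symmetric monoidal $\infty$--categories whose arrows form a free $E_\infty$--monoid and whose composition is equifibered. These descriptions depend on the fact that a free commutative monoid has only one basis. A polynomial algebra has many, so they do not carry over to modules, complexes or spectra. Yet properads were invented for Koszul duality, which takes place in just these categories. We are not aware of an earlier recognition theorem for properads in the additive setting.

The answer given here is that \emph{a properad is a prop whose algebras can be added}. If $A$ and $B$ are algebras over a properad, then so is $A\oplus B$, with every operation acting block diagonally. A rule of this kind is encoded by a map of props $P\to P\boxplus P$, for a certain product $\boxplus$ on props. Our main result is that, up to a condition on operations without legs, the cocommutative comonoids for $\boxplus$ are exactly the properads. The connected operations are recovered as the primitive elements. The result is an equivalence of $\infty$--categories, valid in any presentably symmetric monoidal additive $\infty$--category. It does not use directions, and so it also describes cyclic and modular operads as comonoids, although by \cite{KM} these do not arise from a standard plus construction.

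The two axioms of a UFC now have separate explanations. In characteristic zero, any natural structure on $A\oplus B$ for which $0$ is neutral forces unique factorization. The hereditary condition comes from associativity and commutativity of the sum. The prop of Hecke symmetries shows that commutativity cannot be omitted.

There is a real difference between the additive and the Cartesian case. In the additive case the sum is extra structure: the prop does not determine the properad, and does not even decide whether it is formal. In the Cartesian case algebras also have a tensor product, and an addition over which it distributes is unique. We show that its existence characterizes hereditary UFCs among all symmetric monoidal categories, with no prior assumption on objects or morphisms.

Several of the ingredients are classical. Direct sums of field theories, which are additive on connected bordisms, are treated in \cite{Sa}. Connected graphs occur as the primitives for a direct sum in Kontsevich's work on graph homology \cite{Ko}. On underlying collections, our theorem is a form of the Milnor--Moore theorem \cite{MM}. For species over a ring this is due to Stover \cite{St}, see also \cite{AM}, and in the rational stable case the full faithfulness of the symmetric algebra is due to Heine \cite[Corollary 5.32]{He}. We give a proof of the version we need, based on Pirashvili's vanishing lemma \cite{Pi}. The sums of $R$--matrices in our examples are those of Majid and Markl \cite{MaMa}.

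\subsection*{Outline}
In \S\ref{sec:sums} we fix the operad--like theories under consideration, construct $\boxplus$ in Definition-Proposition \ref{dfprop:sum}, and show that it corepresents direct sums. In \S\ref{sec:recognition} we prove the main result, Theorem \ref{thm:main}. Its strict and dg forms are Corollaries \ref{cor:strict} and \ref{cor:dg}. In \S\ref{sec:ufc} we turn to unique factorization. The characterization of hereditary UFCs is Theorem \ref{thm:ufc}, linear unique factorization is Proposition \ref{prop:leray}, and the two counterexamples are Propositions \ref{prop:hecke} and \ref{prop:formal}.

\section{Sums of props, envelopes and corepresentation}\label{sec:sums}

\subsection{Preliminaries}

\subsubsection{Notation and conventions}
Ordinary categories are regarded as $\infty$--categories. We write $[\cC,\E]$ for functors and $[\cC,\E]_\ot$ for strong symmetric monoidal functors. In a semiadditive symmetric monoidal category, $\ot$ is assumed to preserve finite sums in each variable.

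Unless stated otherwise, $\E$ is a presentable additive symmetric monoidal $\infty$--category whose tensor product preserves colimits in each variable. Examples are the ordinary category of modules over a commutative ring, its derived $\infty$--category, and spectra. We call $\E$ \emph{rational} if all positive integers act invertibly. The $\infty$--category of counital cocommutative comonoids in $\cC$ is $\Comon(\cC)=\CAlg(\cC^{op})^{op}$.

Let $\Gamma$ be the opposite of the category of finite pointed sets. We write $S$ for the object $S\amalg\{*\}$. The category $\Gamma$ has the zero object $0=\emptyset$, and its product is $S\amalg T$.

For a small ordinary symmetric monoidal category $\cN$, let $\Add_\infty(\cN)$ be the free semiadditive symmetric monoidal $\infty$--category on $\cN$. It consists of the finite sums of free presheaves of $E_\infty$--monoids on objects of $\cN$, cf.\ \cite{GGN}. Its morphisms are matrices with entries in the spaces
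\begin{equation}\label{eq:free}
\coprod_{n\geq0}\big(\Hom_\cN(x,y)^n\big)_{h\mathbb S_n}.
\end{equation}
Its homotopy category $\Add(\cN)$ has the same universal property among ordinary categories. The morphisms of $\Add(\cN)$ are matrices of $\N$--linear combinations of morphisms of $\cN$.

\subsubsection{Graphs}
Fix a set $C$ of types with an involution. A \emph{leg set} is a finite set over $C$, and $\V$ is the groupoid of leg sets. In the directed case $C=C_0\times\{in,out\}$ for a set $C_0$ of colors, and the involution exchanges $in$ and $out$.

A \emph{graph} $G:(I_v)_{v\in V}\to I$, with a finite set $V$ of vertices, is a partition of $I\amalg\coprod_vI_v$ into pairs, called \emph{edges}. The two ends of an edge have equal types if exactly one of them lies in $I$, and dual types otherwise. An edge with both ends in $I$ is \emph{loose}. A graph is \emph{connected} if its realization has exactly one component. A \emph{merger} is a graph in which every edge has exactly one end in $I$. The empty graph is a merger, and it is not connected.

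We fix one of the following classes of graphs.
\begin{center}
\begin{tabular}{lll}
graphs & algebras for all graphs & for connected graphs\\\hline
directed, no directed cycles & props & properads\\
directed & wheeled props & wheeled properads\\
arbitrary & nc modular operads & modular operads\\
directed forests & nc dioperads & dioperads\\
forests & nc cyclic operads & cyclic operads
\end{tabular}
\end{center}
Here nc means non--connected, and there is no genus marking. In the first row loose edges, which encode identities, may be allowed or not. In the other rows they are excluded. Each class is closed under substitution into vertices, which in these cases never creates a circle without vertices, see \cite{YJ,KW}. Each class contains the mergers, and is closed under deleting edges and passing to components.

The class is thus a colored operad. Let $\F$ be its FC. The objects are finite families of leg sets, and the morphisms are families of graphs. It has the subcategories $\F^{ctd}$ of connected graphs and $\F^{mrg}$ of mergers, whose intersection is the free symmetric monoidal groupoid $\V^\boxtimes$. We use the words of the first row for all rows, and set
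\[
\Props=[\F,\E]_\ot,\qquad \Prpd=[\F^{ctd},\E]_\ot,\qquad \cS=[\V,\E].
\]
The objects of $\cS$ are called \emph{species}. They have the Day convolution
\[
(X\ot Y)(I)=\bigoplus_{J\subseteq I}X(J)\ot Y(I\setminus J),
\]
and $[\F^{mrg},\E]_\ot\simeq\CAlg(\cS)$, see \cite[\S2.2.6]{HA}. Mergers give the \emph{horizontal product} of a prop $P$, and the empty graph gives its unit $1$. We call $P(\emptyset)$ the \emph{scalars}. They are \emph{trivial} if $1:\unit\to P(\emptyset)$ is an equivalence.

\subsubsection{Quoted results}
We use the following standard facts.
\begin{itemize}
\item[(F1)] For a colored operad with FC $\F$, the $\infty$--category $[\F,\E]_\ot$ is presentable. Evaluation on the colors is conservative and creates limits. For a map of operads, restriction along $\F'\to\F$ has a left adjoint. Its value at a color $I$ is the colimit over $\F'\times_\F\F_{/I}$. See \cite[\S\S2.2.4, 3.1.3, 3.2.2, 3.2.3]{HA}.
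\item[(F2)] Left adjoints of lax symmetric monoidal functors are oplax symmetric monoidal, compatibly with composition \cite[Corollary C]{HHLN}. Oplax functors preserve comonoids. If the right adjoint is strong monoidal, the adjunction lifts to comonoids. Colimits of comonoids are computed on underlying objects. The last two statements are dual to \cite[7.3.2.7, 3.2.2.5]{HA}.
\item[(F3)] If the monoidal structure of $\cC$ is Cartesian, then $\Comon(\cC)\simeq\cC$. If it is coCartesian, then $\Comon(\cC)$ is the full subcategory of $[\Gamma,\cC]$ on the functors $X$ for which the maps $\coprod_{s\in S}X(\{s\})\to X(S)$ are equivalences. In this case $\Comon(\cC)$ is semiadditive. These statements are dual to \cite[\S\S2.4.2, 2.4.3]{HA} and \cite[\S2]{GGN}.
\end{itemize}

\subsection{Envelopes}
Restriction gives a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\Props\ar[r,"U"]\ar[d]&\CAlg(\cS)\ar[d]\\
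\Prpd\ar[r,"U_c"]&\cS .
\end{tikzcd}
\end{equation}
Denote the left adjoints of $U$ and $U_c$ by $L$ and $L_c$, and those of the vertical functors by $\Env$ and $\Sym$. A prop is \emph{generated by a properad} if it is equivalent to some $\Env(Q)$. For a species $M$ with $M(\emptyset)=0$, we have
\begin{equation}\label{eq:sym}
\Sym(M)(I)=\bigoplus_{\pi}\bigotimes_{J\in\pi}M(J),
\end{equation}
where $\pi$ runs over the partitions of $I$ into non--empty blocks. In general $\Sym(M)=\bigoplus_r(M^{\ot r})_{h\mathbb S_r}$. The following lemma is in \cite{Va} for properads of vector spaces.

\begin{lem}\label{lem:env}
The canonical map $\Sym(U_cQ)\to U\Env(Q)$ is an equivalence.
\end{lem}
\begin{proof}
By (F1), $\Env(Q)(I)$ is a colimit over $\F^{ctd}\times_\F\F_{/I}$, whose objects are the graphs with legs $I$. Likewise $\Sym(U_cQ)(I)$ is the colimit over the subgroupoid of mergers. Every graph factors as a family of connected graphs followed by a merger. This factorization is unique up to unique isomorphism, because every component contains a vertex or a leg. Hence the subgroupoid is cofinal.
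\end{proof}

\subsection{The sum of props}
If the edges of a graph $G$ are labelled by a set $S$, let $G_s$ be the graph with all the vertices of $G$, but only the edges labelled by $s$.

\begin{dfprop}\label{dfprop:sum}
For a finite family of props $(P_s)_{s\in S}$ set
\[
(\boxplus_sP_s)(I)=\bigoplus_{\ell:I\to S}\ \bigotimes_{s\in S}P_s(\ell^{-1}(s)).
\]
A graph $G$ acts by the sum, over all labellings of its edges by $S$, of the maps $\bigotimes_sG_s$. For properads $(Q_s)_{s\in S}$, let a connected graph act on $\bigoplus_sQ_s$ summand by summand, and by zero on mixed inputs.

These are symmetric monoidal structures on the two rows of \eqref{eq:square}, for which $U$ and $U_c$ are strong monoidal. The maps
\[
\iota:\bigoplus_sP_s\to\boxplus_sP_s,\qquad p\mapsto1\ot\cdots\ot p\ot\cdots\ot1,
\]
make \eqref{eq:square} a square of lax symmetric monoidal functors. The structures on $\Prpd$ and $\cS$ are Cartesian, and the one on $\CAlg(\cS)$ is coCartesian.
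\end{dfprop}

\begin{proof}
{\sc Ordinary categories.} Let first $\E$ be any ordinary semiadditive symmetric monoidal category. Substitute graphs $H_v$ into $G$. Every edge of $G$ or of an $H_v$ lies on exactly one edge of the result $G(H_v)$. So a labelling of $G(H_v)$ is the same as a family of labellings of $G$ and the $H_v$ which agree on the sets $I_v$. For such a labelling $G(H_v)_s=G_s((H_v)_s)$. Hence $\boxplus_sP_s$ is a prop.

For a map $S\to T$, a labelling by $S$ is a labelling by $T$ together with a labelling of each class by the corresponding fiber. This provides the coherence isomorphisms of $\boxplus$. The sum of properads is their product.

We check that $\iota$ commutes with a connected graph $G$. If $G$ has no edges, it is an identity. Otherwise every vertex meets an edge. Take the input at each vertex $v$ from a summand $P_{s_v}$. A labelling contributes only if all edges at $v$ have the label $s_v$, and by connectedness it is then constant. For the constant label $s$ we have $G_s=G$, while the other $G_{s'}$ multiply copies of $1$. The result is $\iota$ applied to the action of $G$ on $\bigoplus_sP_s$. The maps $\iota$ are visibly compatible with the coherence isomorphisms.

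{\sc Coherence.} Regard a symmetric monoidal category as a functor on finite pointed sets, and a lax monoidal functor as a lax transformation \cite[Theorem E]{HHLN}. The structure above is natural in $\E$. It is therefore corepresented by a diagram of symmetric monoidal functors and transformations between categories $\Add(\cN^S)$, where $\cN$ is one of $\F,\F^{ctd},\F^{mrg},\V^\boxtimes$.

Call a matrix \emph{simple} if each entry is zero or a single morphism. Each functor in the diagram sends the morphisms of its generating category $\cN^S$ to simple matrices, and each transformation has simple components. For $\boxplus$ the reason is that a labelling of the edges is determined by the labels of their ends, that is by the row and the column. The same holds for iterated sums, which are sums again. For $\oplus$, $\iota$ and the coherence isomorphisms it is clear.

In $\Add_\infty$ the component of a simple matrix is contractible, since only the terms $n=0,1$ of \eqref{eq:free} occur. Thus every functor and every transformation in the diagram has a contractible space of lifts to the $\Add_\infty(\cN^S)$, and the whole diagram lifts. Mapping it into a general $\E$ gives the asserted structures.

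{\sc Products and coproducts.} By (F1), the unit $0$ of $\Prpd$ is terminal and the projections exhibit $Q\oplus Q'$ as a product. The same holds in $\cS$. In $\CAlg(\cS)$ the unit of $\boxplus$ is the initial algebra. The map from the coproduct $A\ot B$ to $A\boxplus B$ is the identity on each summand $A(J)\ot B(I\setminus J)$, so it is an equivalence.
\end{proof}

The unit of $\boxplus$ will be called $O$. It has $O(\emptyset)=\unit$ and vanishes on all other leg sets.

\begin{df}
A \emph{sum} on a prop $P$ is the structure of a cocommutative comonoid for $\boxplus$. We set $\Props^\oplus=\Comon(\Props)$. If $\E$ is ordinary, a \emph{weak sum} is a map $\Delta:P\to P\boxplus P$ with a two--sided counit $\epsilon:P\to O$. It need not be coassociative or cocommutative.
\end{df}

By (F2) and (F3), $\Env$ lifts to a functor $\Env:\Prpd\to\Props^\oplus$. In elements, the sum on $\Env(Q)$ is determined by $\Delta q=q\ot1+1\ot q$ for $q$ in $Q$. Operations which satisfy this equation are called \emph{primitive}.

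\medskip
\noindent{\sc NB:} For any weak sum, the primitive operations are closed under composition along connected graphs. Indeed, they form the equalizer of the two maps of properads $\Delta$ and $\iota\circ\diag$.

\subsection{Corepresentation}
Let $k$ be a commutative ring and let $P$ be a unital $k$--linear prop in the usual sense. Let $\cA$ be an additive $k$--linear symmetric monoidal category. A \emph{$P$--algebra} in $\cA$ is a family $A$ of objects, one for each color, with a map from $P$ to the endomorphism prop of $A$.

\begin{prop}\label{prop:corep}
Maps $P\to P\boxplus P$ correspond bijectively to rules which give $A\oplus B$ a $P$--algebra structure, for all $P$--algebras $A,B$ in all $\cA$, compatibly with isomorphisms and with $k$--linear symmetric monoidal functors. Similarly, maps $P\to O$ correspond to such structures on $0$. Sums correspond to the rules for which the usual unit, associativity and commutativity isomorphisms of $\oplus$ are maps of algebras.
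\end{prop}
\begin{proof}
Regard $P$ as a symmetric monoidal category, with its tautological algebra $X$. The additive envelope of $P\ot_kP$ is the universal category with two $P$--algebras, namely $(X,\unit)$ and $(\unit,X)$. So a rule is a map from $P$ to the endomorphism prop of $(X,\unit)\oplus(\unit,X)$. Expanding the tensor powers identifies this prop with $P\boxplus P$. The same argument with any finite number of algebras gives the other statements.
\end{proof}

\section{Bialgebras and the recognition of properads}\label{sec:recognition}

Let $\Bi=\Comon(\CAlg(\cS))$ be the $\infty$--category of bicommutative bialgebras in species. By (F3), we regard $B\in\Bi$ as the functor $B^{\ot\bullet}:S\mapsto B^{\ot S}$ on $\Gamma$. In the same way $\cS$ embeds in $[\Gamma,\cS]$, by sending $M$ to $M^\bullet:S\mapsto M^{\oplus S}$. The functor $\Sym$ preserves coproducts, and its lift to $\Bi$ sends $M$ to $\Sym(M^\bullet)$. Hence
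\begin{equation}\label{eq:maps}
\Map_{\Bi}(\Sym N,B)\simeq\Nat(N^\bullet,B^{\ot\bullet}),
\end{equation}
where the right hand side is the mapping space in $[\Gamma,\cS]$.

\subsection{A vanishing lemma}
For a functor $X$ on $\Gamma$, the cross effect $\cre X(S,T)$ is the cofiber of
\begin{equation}\label{eq:cr}
X(S)\oplus X(T)\to X(S\amalg T).
\end{equation}
If $X(0)=0$, the projections split \eqref{eq:cr}. If in addition $\cre X=0$, then \eqref{eq:cr} is an equivalence, so that $X\simeq N^\bullet$ for some $N$.

\begin{df}
A functor $Z:\Gamma\to\E$ is \emph{negligible} if it is a retract of $H\circ\diag$ for some $H:\Gamma\times\Gamma\to\E$ with $H(S,0)=H(0,S)=0$ for all $S$. A functor $\Gamma\to\cS$ is negligible if its value on each leg set is.
\end{df}

The next lemma and its proof are a version of those in \cite{Pi}.

\begin{lem}\label{lem:vanish}
Let $Z$ be negligible and let $f:X\to Y$ induce an equivalence on cross effects. Then $f^*:\Nat(Y,Z)\to\Nat(X,Z)$ is an equivalence. In particular $\Nat(N^\bullet,Z)$ is contractible for all $N$.
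\end{lem}
\begin{proof}
Mapping spaces in $[\Gamma,\cS]$ are limits over the groupoid $\V$ of mapping spaces in $[\Gamma,\E]$. So we may work in $\E$, and we may assume $Z=H\circ\diag$. The diagonal of $\Gamma$ is left adjoint to the product $\amalg$, whence
\[
\Nat(X,H\circ\diag)\simeq\Nat(X\circ\amalg,H).
\]
The functor $S\mapsto(S,0)$ is left adjoint to the projection $pr_1$. Thus $\Nat(X\circ pr_1,H)\simeq\Nat(X,H(-,0))$ is contractible, and the same holds for $pr_2$. It follows that $\Nat(X,Z)\simeq\Nat(\cre X,H)$, naturally in $X$. For the last statement take $f$ to be $0\to N^\bullet$.
\end{proof}

\subsection{Bialgebras in species}

\begin{prop}\label{prop:ff}
Suppose that $M(\emptyset)=0$ or that $\E$ is rational. Then $\Sym^{\geq2}(M^\bullet)$ is negligible, and for every species $N$ the map
\[
\Map_\cS(N,M)\to\Map_\Bi(\Sym N,\Sym M)
\]
is an equivalence.
\end{prop}
\begin{proof}
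If $M(\emptyset)=0$, use \eqref{eq:sym}. On each leg set, $\Sym^{\geq2}(M^\bullet)$ is a finite sum of tensor products of at least two functors which vanish at $0$. Hence it is negligible. If $\E$ is rational, then $\Sym^r(X)$ is a natural retract of $X^{\ot r}$, and we can take
\[
H(S,T)=\bigoplus_{r\geq2}M^{\oplus S}\ot(M^{\oplus T})^{\ot(r-1)}.
\]
Now apply \eqref{eq:maps} to $\Sym(M^\bullet)=\Sym^0\oplus M^\bullet\oplus\Sym^{\geq2}(M^\bullet)$. The first summand is constant. It contributes nothing, since $N^\bullet$ vanishes on the terminal object of $\Gamma$. The last summand contributes nothing by Lemma \ref{lem:vanish}. What remains is $\Nat(N^\bullet,M^\bullet)\simeq\Map_\cS(N,M)$.
\end{proof}

\begin{prop}\label{prop:es}
Let $B\in\Bi$.
\begin{enumerate}
\item If $B$ has trivial scalars, then $B\simeq\Sym M$ with $M(\emptyset)=0$.
\item If $B(\emptyset)\simeq\Sym N$ as a bialgebra in $\E$, then $B\simeq\Sym M$ for some $M$.
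\end{enumerate}
\end{prop}
\begin{proof}
(1) We construct $M$ and a map $f:\Sym M\to B$ by induction on the size of leg sets, starting from $M=0$. Let $n\geq1$. Suppose that $M$ is concentrated in the sizes $1,\dots,n-1$ and that $f$ is an equivalence in sizes less than $n$. Let $D$ and $E$ be the parts of size $n$ of $\Sym(M^\bullet)$ and $B^{\ot\bullet}$. Both vanish at $0$, and $D$ is negligible by Proposition \ref{prop:ff}.

Since $B(\emptyset)\simeq\unit$, we have for $|I|=n$
\[
\cre E(S,T)(I)=\bigoplus_\ell\ \bigotimes_{u\in S\amalg T}B(\ell^{-1}(u)),
\]
where $\ell:I\to S\amalg T$ runs over the maps whose image meets both $S$ and $T$. The same formula holds for $D$, with $\Sym M$ in place of $B$. All fibers of such an $\ell$ have size less than $n$. So $f:D\to E$ is an equivalence on cross effects.

By Lemma \ref{lem:vanish} with $Z=D$, the map $f:D\to E$ has a retraction. Thus $E\simeq D\oplus A$, where $A(0)=0$ and $\cre A=0$. Hence $A\simeq M_n^\bullet$ for a species $M_n$ concentrated in size $n$. By \eqref{eq:maps}, the inclusion of $A$ defines a map $\Sym M_n\to B$ in $\Bi$. Together with $f$ it gives a map $\Sym(M\oplus M_n)\to B$. This map agrees with $f$ in sizes less than $n$, and it is $D\oplus A\simeq E$ in size $n$. Passing to the colimit over $n$ proves (1).

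(2) Let $K$ be $B(\emptyset)$, regarded as a species concentrated on $\emptyset$. It is a retract of $B$ in $\Bi$. Write $e:B\to K\to B$ for the composite. The category $\Bi$ is semiadditive with biproduct $\ot$. Since $K\simeq\Sym N$, its identity has the negative $\Sym(-\id)$, and so $e$ has a negative.

Consider the endomorphisms
\[
\sigma=\begin{pmatrix}\id&0\\\id&\id\end{pmatrix},\qquad
\sigma_e=\begin{pmatrix}\id&0\\e&\id\end{pmatrix}
\]
of $B\ot B$. The second is invertible. On underlying species $\sigma=(\id\ot\mu)(\Delta\ot\id)$, where $\mu$ is the product. It maps $B(J)\ot B(I\setminus J)$ into the sum of the $B(J')\ot B(I\setminus J')$ with $J'\subseteq J$, and its components with $J'=J$ make up $\sigma_e$. So $\sigma$ is triangular with invertible diagonal, and hence invertible.

Consequently all the $E_\infty$--monoids $\Map_\Bi(B,-)$ are grouplike. The retract $K$ therefore splits off, that is $B\simeq K\ot B'$ with $B'$ the cofiber of $K\to B$. The scalars of $B'$ are trivial, so (1) applies to $B'$.
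\end{proof}

\subsection{The recognition theorem}

\begin{thm}\label{thm:main}
Let $\E$ be a presentably symmetric monoidal additive $\infty$--category, and fix any of the classes of graphs above. The functor $\Env:\Prpd\to\Props^\oplus$ has a right adjoint $\Prim$.
\begin{enumerate}
\item These functors restrict to inverse equivalences between the properads $Q$ with $Q(\emptyset)=0$ and the props with a sum and trivial scalars.
\item If $\E$ is rational, then $\Env$ is fully faithful on all properads. Its essential image consists of the props with a sum whose bialgebra of scalars is of the form $\Sym N$.
\end{enumerate}
\end{thm}
\begin{proof}
Take left adjoints in \eqref{eq:square} and pass to comonoids. By Definition-Proposition \ref{dfprop:sum}, (F2) and (F3), this gives a commutative square
\begin{equation}\label{eq:left}
\begin{tikzcd}
\cS\ar[r,"\Sym"]\ar[d,"L_c"']&\Bi\ar[d,"L"]\\
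\Prpd\ar[r,"\Env"]&\Props^\oplus .
\end{tikzcd}
\end{equation}
The vertical functors have the right adjoints $U_c$ and $U$, because these are strong monoidal. Both $U_c$ and $U$ are conservative. The horizontal functors preserve colimits and have presentable sources. So they have right adjoints $\Prim_0$ and $\Prim$ by \cite[5.5.2.9, 5.5.2.10]{HTT}.

The mate $\alpha:\Sym\circ U_c\to U\circ\Env$ of \eqref{eq:left} is the map of Lemma \ref{lem:env} on underlying algebras. Hence it is an equivalence. The mate $U_c\circ\Prim\to\Prim_0\circ U$ of $\alpha$ is obtained from \eqref{eq:left} by passing to right adjoints everywhere, so it is an equivalence too. Thus $U_c$ and $U$ carry the unit and counit of $\Env\dashv\Prim$ to those of $\Sym\dashv\Prim_0$. By conservativity, the unit at $Q$ is invertible if and only if the unit at $U_cQ$ is. Likewise the counit at $P$ is invertible if and only if the counit at $UP$ is.

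Call a species $M$ good if $M(\emptyset)=0$ or $\E$ is rational. By Proposition \ref{prop:ff}, the unit at a good $M$ is invertible. By the triangle identity, so is the counit at $\Sym M$, and $\Prim_0\Sym M\simeq M$. Therefore $\Env$ and $\Prim$ are inverse equivalences between the $Q$ with $U_cQ$ good and the $P$ with $UP\simeq\Sym M$ for a good $M$. Proposition \ref{prop:es} identifies the latter class in both cases.
\end{proof}

\begin{rmk}
Conditions on the scalars are necessary. Over a field of characteristic $p$, let $Q$ be freely generated by one scalar $t$. Then $t\mapsto t^p$ is an endomorphism of $\Env(Q)$ which preserves the sum, but does not come from $Q$. Over any field, the prop freely generated by a scalar $z$ has the sum $\Delta z=z\ot z$, which does not come from a properad.
\end{rmk}

In the rest of the paper, props and properads are unital and are those of the first row of the table.

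\begin{cor}\label{cor:strict}
Let $k$ be a commutative ring and $P$ a $k$--linear prop with trivial scalars. Then $P$ is generated by a properad if and only if its algebras have a natural direct sum which is unital, associative and commutative. Such sums correspond bijectively to the subproperads $Q\subseteq P$ with $\Env(Q)=P$. The properad consists of the operations that act block diagonally on all direct sums.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} to the ordinary category of $k$--modules, and use Proposition \ref{prop:corep}. Acting block diagonally means being primitive. By \eqref{eq:sym}, the primitives of $\Env(Q)$ are exactly $Q$, since $p\mapsto\Delta p-p\ot1-1\ot p$ is injective on the sum of the terms with at least two blocks.
\end{proof}

\begin{cor}\label{cor:dg}
Let $k$ be a field of characteristic zero and $P$ a dg prop with $H(P(\emptyset))=k$. Then $P$ is quasi--isomorphic to the prop generated by a dg properad if and only if it has a sum in the derived $\infty$--category of $k$.
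\end{cor}
\begin{proof}
In characteristic zero, the dg algebras over a colored operad, localized at quasi--isomorphisms, form the $\infty$--category of its algebras in the derived $\infty$--category \cite[Theorem 7.11]{PS}. The strict envelope preserves quasi--isomorphisms by Lemma \ref{lem:env}, so it models $\Env$. Now apply Theorem \ref{thm:main}.
\end{proof}

The props of operads, which are the linear analogues of FCs, are singled out by their sum being a product.

\begin{cor}
A $k$--linear prop $P$ is generated by an operad if and only if, for every $\cA$, the forgetful functor on $P$--algebras in $\cA$ creates finite products.
\end{cor}
\begin{proof}
Necessity is standard. Conversely, created products are unique, so they define a sum. The tautological algebra $X$ maps to the zero algebra, which is defined over $k$. Scalars act in the same way on the source and the target of a map of algebras, so they are trivial. Hence $P=\Env(Q)$.

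The diagonal $\delta:X\to X\oplus X$ is a map of algebras. Let $q\in Q$ have $m$ inputs and $n$ outputs, so that $\delta^{\ot n}q_X=q_{X\oplus X}\delta^{\ot m}$. For $n\geq2$, a mixed component of this equation reads $q=0$. For $n=0$ it reads $q=2q$. So $Q$ is an operad.
\end{proof}

\section{UFCs, additions and counterexamples}\label{sec:ufc}

\subsection{The Cartesian case}
In this subsection all categories are ordinary.

\begin{df}
A small symmetric monoidal category is a \emph{hereditary UFC} if it is equivalent to the prop generated by a colored properad of sets.
\end{df}

Thus the objects are words in prime objects. Each morphism is a horizontal product of prime morphisms, uniquely up to order, and connected composites of primes are prime. If there are no non--trivial morphisms with target $\unit$, this is a prehereditary UFC in the sense of \cite{KM}. In general it is the notion studied in \cite{BH}. The difference is that we count closed components as primes, whereas \cite{KM} collects them in a ground monoid.

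Let $\M$ be any small symmetric monoidal category. An \emph{$\M$--algebra} is a strong symmetric monoidal functor from $\M$ to a semiadditive symmetric monoidal category. Algebras have the pointwise tensor product.

\begin{df}
An \emph{addition} on $\M$ is a natural operation $A+B$ on algebras and a natural algebra $0$, together with natural isomorphisms
\[
A+0\cong A\cong0+A,\qquad0\ot D\cong0,\qquad(A+B)\ot D\cong A\ot D+B\ot D.
\]
For $A=0$ and for $B=0$, the last isomorphism is required to reduce to the identity by means of the others.
\end{df}

Here natural means corepresented. So the operations are given by strong symmetric monoidal functors $\Delta:\M\to\Add(\M\times\M)$ and $\epsilon:\M\to\Add(*)$, and the isomorphisms by monoidal transformations. The morphisms of $\Add(*)$ are the matrices over $\N$. We do not assume associativity or commutativity, nor anything about the objects underlying $A+B$.

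\begin{thm}\label{thm:ufc}
A small symmetric monoidal category is a hereditary UFC if and only if it has an addition. The addition is then isomorphic to the block diagonal direct sum.
\end{thm}
\begin{proof}
Let $\M$ be generated by a properad $Q$. Let $A+B$ be $A(x)\oplus B(x)$ on each color $x$, with $q\in Q$ acting by $\iota(q_A,q_B)$. Let $0$ vanish on all colors and on all $q\in Q$. The usual distributivity isomorphisms commute with block diagonal operations, so this is an addition.

Conversely, let an addition be given. An invertible matrix over $\N$ is a permutation matrix. Applying $\Add(\cN)\to\Add(*)$, we see that every isomorphism in $\Add(\cN)$ consists of a bijection of summands and isomorphisms of $\cN$.

{\sc The zero algebra.} The isomorphism $0\ot D\cong0$ identifies the sum of $\epsilon(x)$ copies of $x$ with the sum of $\epsilon(x)$ copies of $\unit$. So $\epsilon(x)=0$ unless $x\cong\unit$, and $\epsilon(\unit)=1$. For $f:\unit\to\unit$, naturality gives $\epsilon(f)f=\epsilon(f)\id$. So $\epsilon(f)=0$ unless $f=\id$. In particular $\unit$ has no automorphism other than the identity.

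{\sc Objects.} Write $\Delta x=\bigoplus_i(y_i,z_i)$, and let $\|x\|$ be the number of summands. Then $\|x\ot x'\|=\|x\|\,\|x'\|$. By the unit isomorphisms, exactly one summand has $z_i\cong\unit$, and for it $y_i\cong x$. The symmetric statement holds as well. So $\|x\|\geq2$ if $x\not\cong\unit$.

Call $x\not\cong\unit$ prime if $x\cong y\ot z$ implies $y\cong\unit$ or $z\cong\unit$. By induction on $\|x\|$, every object is a product of primes. Distributivity is an isomorphism
\begin{equation}\label{eq:dist}
\bigoplus_i(y_i,z_i,x)\cong\bigoplus_i(y_i,z_i,y_i\ot z_i)
\end{equation}
in $\Add(\M^3)$, so $y_i\ot z_i\cong x$ for all $i$. For prime $x$, the unit isomorphisms thus identify $\Delta x$ with $(x,\unit)\oplus(\unit,x)$. Then \eqref{eq:dist} is an automorphism of $(x,\unit,x)\oplus(\unit,x,x)$. It is diagonal, since the two summands are not isomorphic. By the requirement for $A=0$ and $B=0$, it is the identity.

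Choose representatives of the prime objects as colors, and replace $\M$ by the equivalent prop whose objects are words in them. Then $\Delta$ becomes a weak sum $\N[\M]\to\N[\M]\boxplus\N[\M]$ on a prop in commutative monoids. Its counit vanishes on every operation of $\M$ except $1\in\M(\emptyset)$. Being monoidal, \eqref{eq:dist} is the standard isomorphism on all words.

{\sc Morphisms.} For $f\in\M(I)$ write $\Delta f=\sum_jg_j\ot h_j$, with $g_j\in\M(J_j)$ and $h_j\in\M(I\setminus J_j)$. Let $\|f\|$ be the number of terms, counted with multiplicity. It is multiplicative for the horizontal product. Exactly one term has $h_j=1$, and it is $f\ot1$. Exactly one has $g_j=1$, and it is $1\ot f$. So $\|f\|\geq2$ for $f\neq1$. Naturality of \eqref{eq:dist} says
\[
\sum_jg_j\ot h_j\ot f=\sum_jg_j\ot h_j\ot(g_j\cdot h_j),
\]
where the dot is the horizontal product. No cancellation is possible, so $g_j\cdot h_j=f$ for all $j$.

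Call $f\neq1$ prime if it is not a horizontal product of two operations different from $1$. By the last paragraph, a prime is primitive. Conversely, a primitive $f$ has $\|f\|=2$, so it is prime. By induction on $\|f\|$, every $f$ is a product $f_1\cdots f_r$ of primes. Then
\[
\Delta f=\sum_{K\subseteq\{1,\dots,r\}}\ \prod_{i\in K}f_i\ot\prod_{i\notin K}f_i.
\]
The $f_i$, with their leg sets and multiplicities, are therefore the first factors $g$ of the terms with $\|g\|=2$. This proves that the factorization is unique.

Finally, the primitives include the identities of the colors and are closed under connected composition. So the primes form a properad of sets, which generates $\M$. The addition is the block diagonal one, because the primes are primitive.
\end{proof}

\noindent{\sc NB:} In the end $\Delta$ is the sum over all factorizations into two factors. That this sum is multiplicative is, in essence, the equifibered condition of \cite{BS}. The point of the theorem is that no other addition can exist.

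\begin{ex}
The category of spans of finite sets has no addition. The unit $\emptyset\leftarrow\emptyset\to\{*\}$ and the diagonal $\{*\}\leftarrow\{a,b\}\to\{a,b\}$ are prime. Their composite is formed along a connected graph, but it is the product of two units. In particular, the assertion in \cite{KM} that spans are prehereditary requires a restriction which excludes this pair.
\end{ex}

\begin{ex}
Distributivity cannot be omitted. Let $\M$ be the prop of virtual braids. It is generated by an invertible $R:X\ot X\to X\ot X$ with $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$. It is not a hereditary UFC, since the primes $R$ and $R^{-1}$ compose to $\id\ot\id$. But it has an associative and commutative sum, in which $R$ acts as the identity on mixed tensors \cite{MaMa}. By Corollary \ref{cor:strict}, its linearization is generated by a properad. The primitive generators are $R-\id$ and $R^{-1}-\id$, a substitution familiar from \cite{BEER}.
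\end{ex}

\subsection{Linear unique factorization}
From now on $k$ is a field of characteristic zero. A $k$--linear prop has \emph{unique factorization} if it is free as a commutative algebra in species. The following proof is the classical argument of Hopf and Leray, cf.\ \cite{MM}.

\begin{prop}\label{prop:leray}
A $k$--linear prop with trivial scalars and a weak sum has unique factorization.
\end{prop}
\begin{proof}
Let $\mathfrak m\subset P$ be the part on non--empty leg sets, with powers taken for the horizontal product, and set $M=\mathfrak m/\mathfrak m^2$. Choose an equivariant section $M\to\mathfrak m$. The filtration by the $\mathfrak m^r$ is finite on each leg set. So it suffices to show that the surjections $\Sym^rM\to\mathfrak m^r/\mathfrak m^{r+1}$ are injective.

Let $\Delta_r:P\to P^{\ot r}$ be any iterate of $\Delta$, and let $\mathfrak n$ be the augmentation ideal of $P^{\ot r}$. For $p\in\mathfrak m$, counitality gives $\Delta_rp\equiv\sum_i1\ot\cdots\ot p\ot\cdots\ot1$ modulo $\mathfrak n^2$. The projection $P^{\ot r}\to M^{\ot r}$ kills $\mathfrak n^{r+1}$. Its composite with $\Delta_r$ therefore kills $\mathfrak m^{r+1}$, and induces the symmetrization $\Sym^rM\to M^{\ot r}$. This map is injective.
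\end{proof}

\subsection{Unique factorization without a properad}
Fix $q\in k^\times$ with $q^4\neq1$, and set $h=q-q^{-1}$. Let $H_q$ be the prop generated by $R:X\ot X\to X\ot X$ with the relations
\[
R_1R_2R_1=R_2R_1R_2,\qquad R^2=hR+\id,
\]
where $R_1=R\ot\id$ and $R_2=\id\ot R$. We write $\tau$ for the symmetry.

\begin{prop}\label{prop:hecke}
The prop $H_q$ has a coassociative weak sum and unique factorization. It is not generated by a properad.
\end{prop}
\begin{proof}
Every graph built from $R$ has equally many inputs and outputs, and it has at least two inputs if it has a vertex. So the scalars are trivial, and the operations with one input are the multiples of $\id$.

Following \cite{MaMa}, let $R$ act on $A\oplus B$ by $R_A$ on $A\ot A$, by $R_B$ on $B\ot B$, by $\tau$ on $A\ot B$, and by $\tau+h\,\id$ on $B\ot A$. The quadratic relation is immediate. Identify the summands $BAA$, $ABA$, $AAB$ of the third tensor power by moving the factor $B$. With $\rho=R_A$, the two operators on them are
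\[
R_1=\begin{pmatrix}h&1&0\\1&0&0\\0&0&\rho\end{pmatrix},\qquad
R_2=\begin{pmatrix}\rho&0&0\\0&h&1\\0&1&0\end{pmatrix}.
\]
They satisfy the braid relation because $\rho^2=h\rho+1$. The case of two factors $B$ follows by reversing the order of the tensor factors. On an iterated sum, $R$ acts on $A_i\ot A_j$ by $\tau$ for $i<j$ and by $\tau+h\,\id$ for $i>j$. So this weak sum is coassociative, and Proposition \ref{prop:leray} gives unique factorization.

It remains to exclude a cocommutative weak sum. By the first paragraph, such a sum acts by $R_A$ on $A\ot A$, and by $\alpha\,\id+\beta\tau$ on both $A\ot B$ and $B\ot A$, with fixed $\alpha,\beta\in k$. Take $A$ and $B$ one--dimensional, with $R_A=\lambda\in\{q,-q^{-1}\}$. The quadratic relation on mixed tensors and the braid relation on $B\ot A\ot A$ give
\[
2\alpha\beta=h\beta,\qquad\alpha^2+\beta^2=h\alpha+1,\qquad
\alpha^2\beta=0,\qquad\alpha(\alpha\lambda+\beta^2-\lambda^2)=0.
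\]
If $\beta\neq0$, then $\alpha=0$ and $h=0$. If $\beta=0$, then $\alpha\neq0$, and so $\alpha=\lambda$ for both values of $\lambda$. Either case contradicts $q^4\neq1$.
\end{proof}

\subsection{The prop does not determine the properad}
Let $\Lambda$ be a unital dg algebra with an augmentation $\varepsilon$, and let $\bar\Lambda=\ker\varepsilon$. Define a dg properad $Q(\Lambda,\varepsilon)$ with two colors $x,y$. It is generated by the elements of $\bar\Lambda$ as operations $x\ot y\to x\ot y$. The relation is that composition along both edges is the product of $\bar\Lambda$.

Contracting double edges gives normal forms, which are unique by associativity. Hence
\begin{equation}\label{eq:normal}
Q(\Lambda,\varepsilon)(I)=\bigoplus_G\bar\Lambda^{\ot V(G)},
\end{equation}
where $G$ runs over the connected graphs with legs $I$, vertices of the given type, and no double edges. In particular, the operations $x\ot y\to x\ot y$ form the dg algebra $\bar\Lambda$.

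On the other hand, an algebra over $Q(\Lambda,\varepsilon)$ is just a pair of objects $X,Y$ with a unital action of $\Lambda$ on $X\ot Y$. So the prop $P(\Lambda)=\Env(Q(\Lambda,\varepsilon))$ does not depend on $\varepsilon$. For instance, the two augmentations of $k\times k[t]/(t^2)$ give non--isomorphic properads with the same prop.

\begin{prop}\label{prop:formal}
There is a dg properad which is not formal, but which generates a formal dg prop.
\end{prop}
\begin{proof}
Let $\Lambda$ be the free algebra on $a,b,c,u,v,w$, with $|b|=-1$, $|w|=1$ and the other generators in degree $0$. Let $a,b,c$ be cycles, and set
\[
du=ab,\qquad dv=bc,\qquad dw=uc-av.
\]
This is the Koszul resolution of the quadratic monomial algebra $H=k\langle a,b,c\rangle/(ab,bc)$. So $\Lambda\to H$ is a quasi--isomorphism \cite{Pr}. For $i=0,1$, let $\varepsilon_i$ send $u$ to $i$ and the other generators to $0$. Both maps are augmentations, and they agree on homology.

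The map $\Lambda\to H$ respects $\varepsilon_0$. By \eqref{eq:normal} and Lemma \ref{lem:env}, it induces a quasi--isomorphism $P(\Lambda)\to P(H)$. So $P(\Lambda)$ is formal.

The homology of $\ker\varepsilon_1$ is the augmentation ideal $\bar H$. In $\ker\varepsilon_1$ we have $d(u-1)=ab$ and $dv=bc$, and
\[
(u-1)c-av=dw-c.
\]
So the Massey product $\langle a,b,c\rangle$ contains $\pm c$. Its indeterminacy lies in $a\bar H+\bar Hc$, which does not contain $c$. Hence $\ker\varepsilon_1$ is not formal as a non--unital dg algebra. It is the algebra of operations $x\ot y\to x\ot y$ of $Q(\Lambda,\varepsilon_1)$, so this properad is not formal.
\end{proof}

By Theorem \ref{thm:main}, the prop $P(H)$, which has zero differential, carries a sum whose properad is not formal. The higher coherences in Corollary \ref{cor:dg} thus contain information that is not visible in homology.

\end{document}
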